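\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\dreg}{\mathcal{G}_{n,\Delta}}
\DeclareMathOperator{\dist}{dist}

\title[Geometric non-embedding via lattice rounding]
{Geometric non-embedding of random regular graphs\\ via lattice rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altschuler and Tikhomirov proved that, for fixed $\Delta\geq 3$, almost no
$\Delta$--regular graph on $n$ vertices can be realized as a geometric
(distance) graph in a normed space of dimension at most $c\log n$, even if
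the norm is allowed to depend on the graph. We give a short, self-contained
proof, with $c=1/30$. The vertices are rounded to a single lattice, and the
graphs that can arise are counted by linear algebra, for all norms at once.
\end{abstract}

\maketitle

\section{Introduction}

Consider a graph $G$ on $[n]=\{1,\dots,n\}$ and a real normed space
$(X,\|\cdot\|_X)$. Distinct points $x_1,\dots,x_n\in X$ form a
{\it geometric embedding} of $G$ into $X$ if, for all $i\neq j$,
\[
    \{i,j\}\in E(G)\quad\Longleftrightarrow\quad \|x_i-x_j\|_X\leq 1.
\]
This note concerns the following question.

\begin{problem}
Given a graph $G$, how small can the dimension of a normed space be if $G$
embeds geometrically into it?
\end{problem}

Frankl and Maehara \cite{FM} showed that Euclidean dimension
$O(\Delta^2\log n)$ suffices for all graphs of maximal degree $\Delta$. For
trees of bounded degree, dimension $O(\log n/\log\log n)$ suffices, whatever
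the norm \cite{ADTT}. Expanders of bounded degree need more room. The
Poincar\'e inequality forces dimension $\Omega(\log n)$ when the norm is
Euclidean, and Naor's average John theorem \cite{Naor} forces dimension
$\Omega(\log n/\log\log\log n)$ for a general norm; both deductions can be
found in \cite[Section~2]{AT1}. For random regular graphs, Altschuler and
Tikhomirov \cite{AT1} obtained the optimal order $\log n$ for all norms
simultaneously.

Our aim is to give a simple proof of their theorem, in the following explicit
form. Logarithms are natural unless a base is indicated.

\begin{theorem}[Main result]\label{thm:main}
Let $\Delta\geq 3$, let $n\geq n_0(\Delta)$ be such that $\Delta n$ is even,
and choose $G_n$ uniformly among the $\Delta$--regular graphs on $[n]$. With
probability at least $1-n^{-n/11}$, the graph $G_n$ has no geometric embedding
into any normed space of dimension at most $\frac{1}{30}\log n$.
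\end{theorem}

The statement in \cite{AT1} has probability $1-o(1)$, and the constant $.001$
in place of $1/30$. The proof below quotes no external results. Run at a
different scale, it also recovers the lower bound for bi-Lipschitz embeddings
from \cite[Theorem~1.4]{AT2}, with which Altschuler and Tikhomirov answered a
question of Naor on metric dimension reduction.

\begin{theorem}[Bi-Lipschitz variant]\label{thm:bilip}
For $G_n$ as above, the following holds with probability at least
$1-n^{-n/11}$. If $\alpha\geq1$ and points $x_1,\dots,x_n$ of a normed space
$X$ satisfy
$\dist_{G_n}(i,j)\leq\|x_i-x_j\|_X\leq\alpha\dist_{G_n}(i,j)$ for all $i,j$,
then
\[
    \dim X\geq\frac{\log n}{10\log\big(9+160\,\alpha/\log_\Delta n\big)}\,.
\]
\end{theorem}

\begin{remark}
Like the argument in \cite{AT1}, ours is a counting argument. It does not
decide whether the bound $\Omega(\log n)$ holds for every expander of bounded
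degree.
\end{remark}

\section{Nets, and differences along edges}

This section compares the argument with earlier work; the proofs do not
depend on it.

The only previous proof of the main result known to us is the original one
\cite{AT1}, later adapted to bi-Lipschitz embeddings in \cite{AT2}. It is a
union bound over discretized norms and discretized embeddings. The norms are
handled by Pisier's entropy estimate for the Banach--Mazur compactum
\cite{Pisier}. The embeddings are confined to a ball of radius $O(\log n)$ by
the diameter bound for random regular graphs. A unit-scale net of that ball is
too large for the union bound, so each vertex is given its own scale and is
approximated in a local net around a randomly sampled seed.

We use a single net, at unit scale, but require it to be an {\it additive
group}. After rounding to such a net in a $d$--dimensional space, the
differences along the edges take at most $17^d$ values, however far the
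embedding spreads. We then record only the list of equations of the form
``vertex $i$ minus vertex $j$ equals difference $k$'' that the rounded points
satisfy. A linear system is determined by a basis of its equations, so there
are few such lists. The lists do not mention the norm, and so no union bound
over normed spaces is needed.

Both steps have precedents. The lattice comes from the greedy construction of
Rogers \cite{Rogers} (see also \cite{Micciancio}), which Dadush \cite{Dadush}
used to build nets for arbitrary norms. The counting step,
Proposition~\ref{prop:count}, is closest to a theorem of Alon, Benjamini,
Zakharov and Zhukovskii \cite{ABZZ}: with high probability, every injection of
the vertices of $G_n$ into an abelian group produces
$\Omega(n^{1-2/\Delta})$ distinct sums along the edges. They too replace the
unknown host by a small generating set of relations, and their proof uses
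Hamiltonicity and the diameter of $G_n$. We need differences rather than sums,
and maps that may fail to be injective. On the other hand, we need only real
vector spaces and some positive exponent, and for this the standard count of
zero-patterns of linear forms is enough (see \cite{RBG} for the polynomial
version).

\section{Construction of the lattice discretization}

Throughout this section $X=(\RR^d,\|\cdot\|_X)$, and all balls and distances
refer to $\|\cdot\|_X$. A {\it lattice} is a discrete additive subgroup of
$\RR^d$ of full rank. Its {\it determinant} is the volume of a fundamental
domain.

\begin{lemma}[Rogers' lattice \cite{Rogers}]\label{lemma:lattice}
There is a lattice $\Lambda\subset X$ such that every non-zero vector of
$\Lambda$ has norm at least $1/4$, and every point of $X$ is within distance
$1/2$ of $\Lambda$.
\end{lemma}

\begin{proof}
Call a lattice {\it separated} if its non-zero vectors have norm at least
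$1/4$; a large multiple of $\ZZ^d$ is an example. The open balls of radius
$1/8$ around the points of a separated lattice are disjoint, so its
determinant is at least the volume of one such ball. We may therefore choose a
separated lattice $\Lambda$ whose determinant is less than twice the infimum
over all separated lattices.

Every $z\in\frac12\Lambda$ is within distance $1/4$ of $\Lambda$, since
otherwise $\Lambda\cup(z+\Lambda)$ would be a separated lattice with half the
determinant. Let $\mu:=\sup_{x\in X}\dist(x,\Lambda)$, which is finite. By
scaling, every point of $X$ is within $\mu/2$ of $\frac12\Lambda$, and hence
within $\mu/2+1/4$ of $\Lambda$. Thus $\mu\leq\mu/2+1/4$, that is,
$\mu\leq1/2$.
\end{proof}

\begin{definition}[Rounding]
Fix a lattice $\Lambda$ as in Lemma~\ref{lemma:lattice}. For each $x\in X$,
fix a point $\hat x\in\Lambda$ with $\|x-\hat x\|_X\leq1/2$.
\end{definition}

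\begin{corollary}[Properties of the rounding]\label{cor:rounding}
\leavevmode
\begin{enumerate}
    \item If $\hat x=\hat y$, then $\|x-y\|_X\leq1$.
    \item For every $t>0$, the set $\{\hat x-\hat y\,:\,\|x-y\|_X\leq t\}$
    has at most $(8t+9)^d$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is the triangle inequality. The set in the second claim
consists of vectors of $\Lambda$ of norm at most $t+1$. The open balls of
radius $1/8$ around them are disjoint and lie in the ball of radius $t+9/8$
around the origin. Comparing volumes gives the bound.
\end{proof}

\section{Proof of Main Result}

There are two steps. Rounding shows that a graph with a low-dimensional
embedding has few differences, in the sense defined next. A count then shows
that graphs with few differences are rare.

\subsection{Preliminaries}
Write $\dreg$ for the set of simple $\Delta$--regular graphs on $[n]$, and put
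\[
    N:=\Delta n/2,\qquad m:=\lfloor n^{1/10}\rfloor.
\]
Thus $N\geq 3n/2$ is the number of edges. We assume that $n$ is large in terms
of $\Delta$. Constants implicit in $O(\cdot)$ depend only on $\Delta$.

\begin{definition}[Few differences]\label{def:few}
A graph $G\in\dreg$ has {\it few differences} if there are vectors
$y_1,\dots,y_n$ and $s_1,\dots,s_m$ in some real vector space, not necessarily
distinct, such that
\begin{enumerate}
    \item[(a)] no vector appears more than $m$ times among $y_1,\dots,y_n$;
    \item[(b)] $y_i-y_j\in\{s_1,\dots,s_m\}$ whenever $\{i,j\}\in E(G)$.
\end{enumerate}
\end{definition}

\begin{proposition}[Few differences are rare]\label{prop:count}
A uniform random graph in $\dreg$ has few differences with probability at most
$n^{-n/11}$.
\end{proposition}

We prove the proposition in the next subsection, after deducing the two
theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
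Suppose that $x_1,\dots,x_n$ is a geometric embedding of $G\in\dreg$ into a
normed space of dimension $d\leq\frac1{30}\log n$. Set $y_i:=\hat x_i$ and
apply Corollary~\ref{cor:rounding} with $t=1$. Distinct vertices with
$y_i=y_j$ are adjacent, so no vector appears more than $\Delta+1\leq m$ times.
The differences $y_i-y_j$ along the edges take at most
$17^d\leq e^{3d}\leq n^{1/10}$ values. Hence $G$ has few differences, and
Proposition~\ref{prop:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bilip}]
By Proposition~\ref{prop:count}, we may assume that $G_n$ does not have few
differences. We may also assume that $d:=\dim X$ is finite. Put
$r:=\frac1{20}\log_\Delta n$, let $y_i$ be the rounding of $x_i/r$, and apply
Corollary~\ref{cor:rounding} with $t=\alpha/r$. If $y_i=y_j$, then
$\dist_{G_n}(i,j)\leq r$. So no vector appears more than
$2\Delta^r=2n^{1/20}\leq m$ times, and (a) holds. The differences along the
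edges must then take more than $m$ values. This gives
$(8\alpha/r+9)^d>n^{1/10}$, which is the stated bound.
\end{proof}

\subsection{Counting graphs with few differences}
A crude estimate on the number of regular graphs will be enough.

\begin{lemma}\label{lemma:enumerate}
$|\dreg|\geq n^{N}e^{-O(n)}$.
\end{lemma}

\begin{proof}
Write $n=(\Delta+1)a+b$ with $\Delta+1\leq b\leq2\Delta+1$. Then $\Delta b$ is
even, so we can place a $\Delta$--regular graph (a circulant, say) on the last
$b$ vertices. Split the other vertices into $\Delta+1$ fixed blocks of size
$a$, and join every two blocks by an arbitrary perfect matching. The number of
$\Delta$--regular graphs obtained in this way is
\[
    (a!)^{\Delta(\Delta+1)/2}\geq(a/e)^{N-\Delta b/2}\geq n^Ne^{-O(n)}.
    \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By a {\it pattern} we mean any set of the form
\[
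    P=\big\{(i,j,k)\in[n]\times[n]\times[m]\,:\,y_i-y_j=s_k\big\},
\]
where $y_1,\dots,y_n,s_1,\dots,s_m$ are vectors in some real vector space
satisfying (a). We will use the elementary bound
$\sum_{\ell\leq L}\binom{M}{\ell}\leq(eM/L)^L$, valid for $1\leq L\leq M$.

\smallskip

{\bf Step 1: there are at most $(enm)^{n+m}$ patterns.}
Let $e_1,\dots,e_{n+m}$ be the standard basis of $\RR^{n+m}$. To each triple
$p=(i,j,k)$ attach the vector $v_p:=e_i-e_j-e_{n+k}$. Given a pattern $P$,
choose $B\subset P$ with $|B|\leq n+m$ such that $(v_p)_{p\in B}$ and
$(v_p)_{p\in P}$ have the same linear span. Then
\begin{equation}\label{eq:span}
    P=\big\{p\in[n]\times[n]\times[m]\,:\,
    v_p\in\operatorname{span}\{v_q:q\in B\}\big\}.
\end{equation}
The inclusion $\subset$ holds by the choice of $B$. For the reverse inclusion,
let $T$ be the linear map with $Te_i=y_i$ for $i\leq n$ and $Te_{n+k}=s_k$ for
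$k\leq m$, so that $Tv_p=0$ exactly when $p\in P$. As $T$ vanishes on the
vectors $v_q$, $q\in B$, it vanishes on their span. This proves
\eqref{eq:span}.

By \eqref{eq:span}, the set $B$ alone determines $P$. Hence the number of
patterns is at most
\[
    \sum_{\ell\leq n+m}\binom{n^2m}{\ell}\leq(enm)^{n+m}.
\]

{\bf Step 2: each pattern accounts for at most $(em^2)^N$ graphs.}
By (a), for given $j$ and $k$ there are at most $m$ indices $i$ with
$y_i=y_j+s_k$. So every pattern has at most $nm^2$ elements. If $G$ has few
differences, and $P$ is the pattern of the vectors in
Definition~\ref{def:few}, then by (b) all $N$ edges of $G$ lie in the set
$\big\{\{i,j\}:(i,j,k)\in P\text{ for some }k\big\}$. Given $P$, the number of
possibilities for $G$ is therefore at most
\[
    \binom{nm^2}{N}\leq\Big(\frac{enm^2}{N}\Big)^N\leq(em^2)^N.
\]

Since $m\leq n^{1/10}$, the two steps show that at most
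\[
    (enm)^{n+m}(em^2)^N\leq n^{1.1n+0.2N}e^{O(n)}
\]
graphs in $\dreg$ have few differences. By Lemma~\ref{lemma:enumerate} and the
inequality $N\geq3n/2$, their proportion is at most
\[
    n^{1.1n-0.8N}e^{O(n)}\leq n^{-n/10}e^{O(n)}\leq n^{-n/11}.
    \qedhere
\]
\end{proof}

\end{document}
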